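\documentclass[12pt]{amsproc}
\usepackage{amssymb,mathrsfs}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathscr U}
\newcommand{\V}{\mathscr V}
\newcommand{\W}{\mathscr W}
\newcommand{\e}{\varepsilon}
\newcommand{\usim}{\stackrel{u}{\sim}}
\newcommand{\cc}{{}^{\frown}}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bn}{\mathbf n}

\begin{document}

\title{On the ultratypes of Banach spaces of type $\mathscr L_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there are exactly continuum many $\mathscr L_\infty$-spaces up to isomorphism of ultrapowers, and that this number is attained among the isometric preduals of $\ell_1$. This solves a problem of Henson and Moore. We also prove the following. (i) Every infinite dimensional complemented subspace of an $M$-space has an ultrapower isomorphic to an ultrapower of $c_0$. Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno had obtained this for subspaces isomorphic to their square. (ii) There is a separable $\mathscr L_\infty$-space none of whose ultrapowers is isomorphic to a quotient of a Lindenstrauss space.
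\end{abstract}

\maketitle

\section{Introduction}

Two Banach spaces have the same \emph{ultratype} if they have isomorphic ultrapowers. Among $\mathscr L_\infty$-spaces this relation erases most of the familiar invariants. For instance, $c_0$, $C[0,1]$ and $\ell_\infty$ have the same ultratype, by a theorem of Henson \cite{henson}. Finite representability does not separate these spaces either, since every Banach space is finitely representable in every infinite dimensional $\mathscr L_\infty$-space. Henson and Moore \cite[p.~106]{HM} asked how many ultratypes of infinite dimensional $\mathscr L_\infty$-spaces there are. The question reappears in \cite[p.~315]{HH} and as Problem~1 of \cite{ACCGM}.

The closest earlier work is the paper \cite{ACCGM} by Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno. They showed that $c_0$ is never complemented in an ultraproduct over a countably incomplete ultrafilter. This refuted a lemma of Stern \cite{stern} on which several published arguments depended. They then established the following facts.
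\begin{itemize}
\item[(a)] An infinite dimensional complemented subspace of an $M$-space has the ultratype of $\ell_\infty$, \emph{provided it is isomorphic to its square} \cite[Theorem~4.3]{ACCGM}.
\item[(b)] The Gurari\u\i\ space has no ultrapower complemented in an $M$-space. Hence there are \emph{at least two} ultratypes \cite[Proposition~4.4]{ACCGM}.
\end{itemize}
In \cite[Section~5.1]{ACCGM} they ask for further ultratypes, they ask whether every $\mathscr L_\infty$-space has an ultrapower isomorphic to a Lindenstrauss space, and they leave open whether the hypothesis on the square is needed. As far as we know, these three questions have remained open. We answer all of them, in {\sf ZFC}.

Section~\ref{pre} fixes the notation and lists the results we borrow. In Section~\ref{M} we remove the hypothesis on the square from (a) (Theorem~\ref{A}). This restores in full the statements of Stern \cite[Theorem~4.5(ii)]{stern} and of Heinrich and Henson \cite[Theorem~12(c)]{HH}. Section~\ref{many} contains the main result, which replaces ``at least two'' in (b) by ``exactly $\mathfrak c$''. We construct continuum many isometric preduals of $\ell_1$ such that no ultrapower of one of them is isomorphic to a complemented subspace of an ultrapower of another, or of an $M$-space (Theorem~\ref{B} and Corollary~\ref{count}). In Section~\ref{beyond} we give an $\mathscr L_\infty$-space with no ultrapower isomorphic to a Lindenstrauss space, or even to a quotient of one (Theorem~\ref{C}). Section~\ref{open} collects some complements and two problems.

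\section{Preliminaries}\label{pre}

\subsection{Banach spaces}
All spaces are real. We write $X\sim Y$ for isomorphism and $X\approx Y$ for isometry. A $C$-space is a space isometric to some $C(K)$ with $K$ compact. An $M$-space is a closed sublattice of a $C$-space. A Lindenstrauss space is a space whose dual is isometric to some $L_1(\mu)$. All of these are $\mathscr L_\infty$-spaces. Complemented subspaces of $\mathscr L_\infty$-spaces, and spaces whose dual is isomorphic to $\ell_1$, are also $\mathscr L_\infty$-spaces \cite{LR}.

We measure complementation by
$$
\gamma(X,Z)=\inf\{\|J\|\|P\| : \ J:X\to Z,\ P:Z\to X,\ PJ=\mathrm{id}_X\},
$$
where $\inf\varnothing=\infty$. Clearly $\gamma(X,Z)\le\gamma(X,Y)\gamma(Y,Z)$.

\subsection{Ultraproducts}
We denote by $[X_i]_\U$ the ultraproduct of a family $(X_i)_{i\in I}$, by $[(x_i)]$ the class of a bounded family, and by $X_\U$ an ultrapower; see \cite{heinrich}. Ultrafilters are arbitrary unless otherwise stated. Ultrapowers commute with finite direct sums, and $\gamma(X_\U,Z_\U)\le\gamma(X,Z)$. The classes of $C$-spaces, $M$-spaces and Lindenstrauss spaces are closed under ultrapowers.

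An ultraproduct of ultrapowers of $X$ is again an ultrapower of $X$. Indeed, let $\U_m$ be an ultrafilter on $I_m$, and let $\V$ be an ultrafilter on the set of indices $m$. Define $\W$ on the disjoint union of the $I_m$ by declaring $A\in\W$ when $\{m:A\cap I_m\in\U_m\}\in\V$. Limits along $\W$ are iterated limits, and so
\begin{equation}\label{iter}
[X_{\U_m}]_\V\approx X_\W .
\end{equation}

\subsection{Ultratypes}
We write $X\usim Y$ if $X_\U\sim Y_\U$ for some $\U$. By \eqref{iter}, one can always take $\U$ countably incomplete. Observe that $X\usim Y$ implies $X\oplus Z\usim Y\oplus Z$. We use three known facts.
\begin{itemize}
\item[(U1)] The relation $\usim$ is an equivalence relation, and $X\usim Y$ as soon as $X_\U\sim Y_\V$ for some $\U$ and $\V$. In particular $X\usim X_\U$. See \cite[Lemma~4.1]{ACCGM}, which rests on \cite[Theorem~2.1]{stern}.
\item[(U2)] Every Banach space has the ultratype of one of its separable subspaces \cite[Theorem~2.2]{stern}.
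\item[(U3)] Every infinite dimensional $M$-space has the ultratype of $\ell_\infty$ \cite[Proposition~4.2]{ACCGM}. For $C$-spaces this is due to Henson \cite{henson}.
\end{itemize}

\section{Complemented subspaces of $M$-spaces}\label{M}

Pe\l czy\'nski's decomposition method \cite{pelc} requires either squares or an infinite sum. Stern tried to find a complemented $c_0$-sum inside an ultrapower, which \cite{ACCGM} showed to be impossible. However, one can form the $c_0$-sum first and take the ultrapower afterwards.

\begin{lema}\label{absorb}
If $Y$ is an infinite dimensional $\mathscr L_\infty$-space, then $Y\usim Y\oplus\ell_\infty$.
\end{lema}

\begin{proof}
Take embeddings $j_n:\ell_\infty^n\to Y$ with $\|a\|\le\|j_na\|\le C\|a\|$, where $C$ does not depend on $n$. Let $\U$ be a free ultrafilter on $\N$. The map $a\mapsto[(j_n(a_1,\dots,a_n))]$ embeds $\ell_\infty$ into $Y_\U$. Since $\ell_\infty$ is injective, $Y_\U\sim Z\oplus\ell_\infty$ for some $Z$, and therefore $Y_\U\sim Y_\U\oplus\ell_\infty$. By (U1),
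$Y\usim Y_\U\sim Y_\U\oplus\ell_\infty\usim Y\oplus\ell_\infty$.
\end{proof}

\begin{teor}\label{A}
For an infinite dimensional Banach space $X$ the following are equivalent.
\begin{itemize}
\item[(i)] Some ultrapower of $X$ is isomorphic to a complemented subspace of an $M$-space.
\item[(ii)] Some ultrapower of $X$ is isomorphic to a $C$-space.
\item[(iii)] $X\usim\ell_\infty$; equivalently, $X\usim c_0$.
\end{itemize}
In particular, they hold for every infinite dimensional complemented subspace of an $M$-space.
\end{teor}

\begin{proof}
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear. Assume (i), and write $E\sim Y\oplus Y'$, where $E$ is an $M$-space and $Y$ is an ultrapower of $X$. Then $Y$ is an infinite dimensional $\mathscr L_\infty$-space, and
$$
c_0(E)\sim c_0(Y)\oplus c_0(Y')\sim Y\oplus c_0(Y)\oplus c_0(Y')\sim Y\oplus c_0(E).
$$
Since $c_0(E)$ is an $M$-space, $c_0(E)\usim\ell_\infty$ by (U3). Lemma~\ref{absorb} now gives
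\[
X\usim Y\usim Y\oplus\ell_\infty\usim Y\oplus c_0(E)\sim c_0(E)\usim\ell_\infty .\qedhere
\]
\end{proof}

Thus every infinite dimensional injective space has the ultratype of $c_0$. The passage to ultrapowers in Theorem~\ref{A} cannot be avoided: a complemented subspace of a $C$-space need not be isomorphic to a $C$-space \cite{PS}, or even to a Banach lattice \cite{dHMST}.

\section{A continuum of ultratypes}\label{many}

We shall define renormings $L(R,N)$ of spaces of continuous functions on countable compacta, depending on a large parameter $R$. They have two opposing properties. They are closed under multiplication up to an error of order $1/R$. Yet their ultrapowers can only be complemented in a $C$-space with a constant of order at least $R$. This allows us to recognize each summand in a $c_0$-sum whose parameters grow quickly.

The first isometric predual of $\ell_1$ that is complemented in no $C$-space was built by Benyamini and Lindenstrauss \cite{BL}; see also Alspach and Benyamini \cite{AB}. From these papers we take the idea of making a projection grow along iterated limits in which extreme points converge to convex combinations of extreme points. That rescaling a twisted sum brings it close to the direct sum is familiar from the study of the Kadets distance; see \cite{KO}. What we need in addition is a lower estimate of the correct order that holds in every ultrapower.

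\subsection{The building blocks}
For $N\in\N$, let $T=T(N)$ be the tree of all sequences of positive integers of length at most $2N+1$, including the empty sequence. A node is \emph{even} or \emph{odd} according to its length. It is \emph{terminal} if its length is $2N+1$, so even nodes are never terminal. We write $t^-$ for the predecessor of $t$ and $t\cc n$ for its immediate successors. Let $V_t$ be the set of nodes extending $t$, including $t$ itself. For nonterminal $t$ put
$$
V_{t,m}=\{t\}\cup\bigcup_{n\ge m}V_{t\cc n}.
$$
We give $T$ its usual compact topology: terminal nodes are isolated, and the sets $V_{t,m}$ form a base at a nonterminal node $t$. All the sets $V_t$ and $V_{t,m}$ are clopen.

A \emph{subtree} is a nonempty subset closed under initial segments. For a finite subtree $F$, let $r_F(t)$ be the longest initial segment of $t$ that lies in $F$, and put
$$
E_F=\{g:T\to\R:\ g=g\circ r_F\}\subset C(T).
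$$
We call the functions in $\bigcup_FE_F$ \emph{simple}. They are dense in $C(T)$ by the Stone--Weierstrass theorem. If $g$ is simple and $t$ is nonterminal, then $g$ is constant on $V_{t,m}$ for all large $m$.

Let $R\ge1$ and $\e=1/R$. Define functionals on $C(T)$ by
$$
u_t=\begin{cases}
\delta_t&\text{if $t$ is even},\\
\delta_{t^-}+R(\delta_t-\delta_{t^-})&\text{if $t$ is odd}.
\end{cases}
$$
For odd $s$ we thus have
\begin{equation}\label{convex}
\delta_s=(1-\e)\delta_{s^-}+\e u_s .
\end{equation}

\begin{definition}
$L(R,N)$ is the space $C(T(N))$ with the norm $\|g\|_{(R)}=\sup_{t}|u_t(g)|$.
\end{definition}

For $R=1$ this is the sup norm. If $R\le R'$, and $u'_s$ is the functional attached to $R'$ and to an odd node $s$, then $u_s=(1-R/R')\delta_{s^-}+(R/R')u'_s$. Consequently
\begin{equation}\label{compare}
\|g\|_{(R)}\le\|g\|_{(R')}\le\frac{2R'}{R}\,\|g\|_{(R)}\qquad(1\le R\le R').
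\end{equation}

\begin{definition}
Let $\eta\ge0$. A Banach space is an \emph{$\eta$-algebra} if it is isometric to a closed subspace $Z$ of some $\ell_\infty(\Gamma)$ such that $\operatorname{dist}(f^2,Z)\le\eta\|f\|^2$ for every $f\in Z$.
\end{definition}

A $C$-space is an $\eta$-algebra for every $\eta$. A $c_0$-sum of $\eta$-algebras is an $\eta$-algebra: represent it on the disjoint union of the sets $\Gamma$, and approximate in each summand separately.

\begin{lema}\label{blocks}
$L(R,N)$ is an isometric predual of $\ell_1$ and a $(4/R)$-algebra.
\end{lema}

\begin{proof}
Let $g\in E_F$. If $t\notin F$, then $g(t)=g(t^-)$, and so
\begin{equation}\label{outside}
u_t(g)=g(r_F(t)).
\end{equation}
Together with \eqref{convex}, this gives $\|g\|_{(R)}=\max_{t\in F}|u_t(g)|$. Since $\dim E_F=|F|$, the map $g\mapsto(u_t(g))_{t\in F}$ is an isometry of $E_F$ onto $\ell_\infty(F)$. It follows that $(u_t)_{t\in T}$ is isometrically equivalent to the basis of $\ell_1$. Its linear span contains every $\delta_t$, so it is dense in $C(T)^*$ because $T$ is countable. This proves the first assertion.

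For the second, embed $L(R,N)$ isometrically into $\ell_\infty(T)$ by $g\mapsto(u_t(g))_t$. By density and homogeneity, it suffices to consider $g\in E_F$ of norm one. Choose $h\in E_F$ with $u_t(h)=u_t(g)^2$ for all $t\in F$. If $t\notin F$ and $r=r_F(t)$, then \eqref{outside} gives
$$
u_t(h)-u_t(g)^2=h(r)-g(r)^2 .
$$
This vanishes if $r$ is even. If $r$ is odd, put $a=g(r^-)$ and $b=u_r(g)$. By \eqref{convex}, the difference equals
\[
(1-\e)a^2+\e b^2-\bigl((1-\e)a+\e b\bigr)^2=\e(1-\e)(a-b)^2\in[0,4\e].\qedhere
\]
\end{proof}

The next lemma isolates the feature of the norm that drives the lower estimate.

\begin{lema}\label{room}
Let $s$ be a nonterminal odd node, let $n\ge m$, and put $e=\e 1_{V_{s,m}}$ and $\chi=1_{V_{s\cc n}}$. Then $e$ and $\chi$ are simple and have norm one in $L(R,N)$. If $\|x\|_{(R)}\le1$ and $x$ is constant on $V_{s,m}$, then
$$
\|x-u_s(x)e\pm\e\chi\|_{(R)}\le1 .
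$$
\end{lema}

\begin{proof}
Put $V'=V_{s,m}\setminus\{s\}$. An odd node belongs to $V'$ if and only if its predecessor does, and the same holds for $V_{s\cc n}$. Hence $u_t(\chi)=\chi(t)$ for all $t$. Likewise $u_t(e)$ equals $1$ for $t=s$, equals $\e$ for $t\in V'$, and vanishes elsewhere.

Let $x'=x-u_s(x)e\pm\e\chi$. Then $u_t(x')=u_t(x)$ for $t\notin V_{s,m}$, and $u_s(x')=0$. For $t\in V'$ we have $u_t(x)=x(s)$, so \eqref{convex} gives
\[
|u_t(x')|=|(1-\e)x(s^-)\pm\e\chi(t)|\le1 .\qedhere
\]
\end{proof}

\subsection{Ultrapowers of the building blocks}
Let $\U$ be an ultrafilter on $I$. A \emph{$\U$-node} is a family $\bt=(t_i)_{i\in I}$ of nodes that all have the same length. Predecessors and successors are taken coordinatewise. Thus $\bt\cc\bn=(t_i\cc n_i)$ for $\bn\in\N^I$, and an integer $j$ is identified with a constant family. If $X$ is a closed subspace of $C(T)$ with an equivalent norm, then $\bt$ defines a functional on $X_\U$ by
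$$
\delta_\bt[(x_i)]=\lim_\U x_i(t_i).
$$
The functional $u_\bt$ is defined in the same way.

The sequence $(\delta_{\bt\cc n})_{n\in\N}$ need not converge weak* to $\delta_\bt$. The following substitute is enough for our purposes.

\begin{lema}\label{transfer}
Let $\bs$ be a nonterminal $\U$-node and let $O$ be a weak* neighbourhood of $\delta_\bs$ in $(X_\U)^*$. There is $(p_i)\in\N^I$ such that $\delta_\bt\in O$ for every $\U$-node $\bt$ with $t_i\in V_{s_i,p_i}$ for all $i$.
\end{lema}

\begin{proof}
There are $y^1,\dots,y^r\in X_\U$ and $\theta>0$ such that $O$ contains every functional that differs from $\delta_\bs$ by at most $\theta$ on each $y^l$. Fix representatives $(y^l_i)$. By continuity, for each $i$ there is $p_i$ such that $|y_i^l(t)-y_i^l(s_i)|\le\theta$ for all $t\in V_{s_i,p_i}$ and $l\le r$.
\end{proof}

By \eqref{compare}, $\gamma(L(R,N)_\U,C(T)_\U)\le 2R$. The next estimate is therefore optimal up to a factor of $4$.

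\begin{prop}\label{key}
If $N\ge R^2$, then $\gamma(L(R,N)_\U,C(K))\ge R/2$ for every ultrafilter $\U$ and every compact space $K$.
\end{prop}

\begin{proof}
Put $Y=L(R,N)_\U$. Let $J:Y\to C(K)$ and $P:C(K)\to Y$ satisfy $PJ=\mathrm{id}_Y$, with $\|J\|=1$ and $\|P\|=\lambda$. For each $\U$-node $\bt$, the functional $\mu_\bt=P^*\delta_\bt$ is a measure on $K$ of norm at most $\lambda$.

Let $\mathcal B$ be the set of elements of $Y$ that have a representative consisting of simple functions of norm at most one. For a finite set $D$ with $0\in D\subset\mathcal B$, put $h_D=\max_{x\in D}Jx$. This is a continuous function on $K$ with $0\le h_D\le1$. Define
$$
\Phi(\bt)=\sup_D\int_K h_D\,d|\mu_\bt|\in[0,\lambda].
$$
We shall find a branch along which $\Phi$ increases, unless $\lambda$ is already large.

Fix $\theta>0$. Call an odd $\U$-node $\bs$ \emph{light} if
$$
\int_K|Jx|\,d|\mu_{\bs^-}|\le\theta
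$$
for every $x=[(x_i)]$ such that $\|x_i\|_{(R)}\le1$ and $x_i$ vanishes outside $V_{s_i}$ for all $i$.

\smallskip
\noindent\emph{Step 1. If $\bt$ is an even $\U$-node, then $\bt\cc j$ is light for some $j\in\N$.}

Suppose not, and for each $j$ let $x^j$ witness that $\bt\cc j$ is not light. If a function $g$ vanishes outside $V_s$, then $u_v(g)=0$ for all $v\notin V_s$. For fixed $i$, the sets $V_{t_i\cc j}$ are pairwise disjoint. Hence $\|\sum_{j\le r}\pm x^j\|\le1$ for all $r$ and all choices of signs. It follows that $\sum_{j\le r}|Jx^j|\le1$ on $K$. Integration against $|\mu_\bt|$ gives $r\theta\le\lambda$ for every $r$, which is absurd.

\smallskip
\noindent\emph{Step 2. If $\bs$ is light and nonterminal, then there is a light $\U$-node $\bs'$, two levels above $\bs$, such that}
\begin{equation}\label{gain}
\Phi(\bs')\ge\Phi(\bs)+\e-\e^2\lambda-2\theta .
\end{equation}

Choose $D$ with $\int h_D\,d|\mu_\bs|>\Phi(\bs)-\theta$. For each $x\in D$ fix a representative $(x_i)$ as in the definition of $\mathcal B$. For each $i$ choose $m_i$ so that $x_i$ is constant on $V_{s_i,m_i}$ for all $x\in D$. Put
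$$
e_i=\e1_{V_{s_i,m_i}},\qquad e=[(e_i)],\qquad w=\min(\e,|Je|),\qquad h=(h_D-w)^+ .
$$
By \eqref{convex}, $\mu_\bs=(1-\e)\mu_{\bs^-}+\e P^*u_\bs$. Since $\bs$ is light and $\|u_\bs\|\le 1$,
$$
\int w\,d|\mu_\bs|\le\int|Je|\,d|\mu_{\bs^-}|+\e\,\|w\|_\infty\|P^*u_\bs\|\le\theta+\e^2\lambda .
$$
Therefore $\delta_\bs$ belongs to the set
$$
O=\Bigl\{a\in Y^*:\ \int h\,d|P^*a|>\Phi(\bs)-\e^2\lambda-2\theta\Bigr\}.
$$
This set is weak* open, because $h\ge0$ is continuous and so
$$
\int h\,d|P^*a|=\sup\{a(P(h\varphi)):\ \varphi\in C(K),\ \|\varphi\|_\infty\le1\}.
$$
By Lemma~\ref{transfer}, there is $\bn\in\N^I$, with $n_i\ge m_i$ for all $i$, such that $\delta_{\bs\cc\bn\cc j}\in O$ for \emph{every} $j\in\N$. Use Step~1 to choose $j$ so that $\bs'=\bs\cc\bn\cc j$ is light.

Let $\chi_i=1_{V_{s_i\cc n_i}}$ and $\chi=[(\chi_i)]$, and put
$$
D'=D\cup\{x-u_\bs(x)e\pm\e\chi:\ x\in D\}.
$$
The new elements are represented by the families $(x_i-u_{s_i}(x_i)e_i\pm\e\chi_i)$. Hence $D'\subset\mathcal B$, by Lemma~\ref{room}. At every point of $K$ we have
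\begin{align*}
h_{D'}&\ge h_D-|Je|+\e|J\chi|&&\text{since }|u_\bs(x)|\le1\text{ for }x\in D,\\
h_{D'}&\ge h_D-\e+\e|J\chi|&&\text{since }D\subset D'\text{ and }|J\chi|\le1,\\
h_{D'}&\ge\e|J\chi|&&\text{since }\pm\e\chi\in D'.
\end{align*}
As $h=\max(h_D-|Je|,\,h_D-\e,\,0)$, these inequalities say that $h_{D'}\ge h+\e|J\chi|$. Moreover,
$$
\int|J\chi|\,d|\mu_{\bs'}|\ge\int J\chi\,d\mu_{\bs'}=\delta_{\bs'}(PJ\chi)=\delta_{\bs'}(\chi)=1 .
$$
Thus $\Phi(\bs')\ge\int h\,d|\mu_{\bs'}|+\e$, and \eqref{gain} follows because $\delta_{\bs'}\in O$.

\smallskip
To finish, start from a light $\U$-node of length one and apply Step~2 $N$ times. This gives $\lambda\ge N(\e-\e^2\lambda-2\theta)$. Letting $\theta\to0$, we obtain
\[
\lambda\ge\frac{N\e}{1+N\e^2}=\frac{NR}{R^2+N}\ge\frac R2 .\qedhere
\]
\end{proof}

Since Proposition~\ref{key} holds for all ultrafilters, a compactness argument extends it from $C$-spaces to $\eta$-algebras.

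\begin{prop}\label{stable}
If $N\ge R^2$, there is $\eta(R,N)>0$ such that $\gamma(L(R,N)_\U,Z)\ge R/5$ for every ultrafilter $\U$ and every $\eta(R,N)$-algebra $Z$.
\end{prop}

\begin{proof}
Put $L=L(R,N)$ and suppose the assertion fails. Then for each $m\in\N$ there are an ultrafilter $\U_m$ and a $(1/m)$-algebra $Z_m\subset\ell_\infty(\Gamma_m)$ with $\gamma(L_{\U_m},Z_m)<R/5$. Choose the corresponding operators so that $\|J_m\|=1$ and $\|P_m\|\le R/5$. Let $\V$ be a free ultrafilter on $\N$ and put $Z=[Z_m]_\V$. Taking ultraproducts of these operators and using \eqref{iter}, we get $\gamma(L_\W,Z)\le R/5$ for some ultrafilter $\W$.

Let $\Gamma=\prod_m\Gamma_m$. Send $[(f_m)]$ to the function $(\xi_m)\mapsto\lim_\V f_m(\xi_m)$ on $\Gamma$. This is a multiplicative isometric embedding of $[\ell_\infty(\Gamma_m)]_\V$ into $\ell_\infty(\Gamma)$. The image of $Z$ is closed under squares, since $\operatorname{dist}(f_m^2,Z_m)\to0$ for every bounded family with $f_m\in Z_m$. By polarization, it is a closed subalgebra.

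Hence $Z+\R1$ is an algebra $C(K)$, and $Z$ is either the whole algebra or the kernel of a point evaluation. In both cases $\gamma(Z,C(K))\le2$. Therefore $\gamma(L_\W,C(K))\le2R/5$, contradicting Proposition~\ref{key}.
\end{proof}

\subsection{The family of spaces}
Let $\Pi=\prod_{k\ge1}\{0,1,\dots,k\}$.

\begin{teor}\label{B}
There is a family $(X_\alpha)_{\alpha\in\Pi}$ of isometric preduals of $\ell_1$ such that
\begin{equation}\label{main}
\gamma\bigl((X_\alpha)_\U,(X_\beta)_\V\bigr)\ge\frac1{10}\,\sup_k2^{\alpha(k)-\beta(k)}
\end{equation}
for all $\alpha,\beta\in\Pi$ and all ultrafilters $\U,\V$. Moreover,
$$
X_\alpha\usim X_\beta\iff X_\alpha\sim X_\beta\iff\sup_k|\alpha(k)-\beta(k)|<\infty,
$$
and no ultrapower of any $X_\alpha$ is isomorphic to a complemented subspace of an $M$-space.
\end{teor}

\begin{proof}
Put $\rho_1=1$. Given the integer $\rho_k$, put $N_k=(2^k\rho_k)^2$, and choose an integer $\rho_{k+1}\ge2^k\rho_k$ such that
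$$
\frac4{\rho_{k+1}}\le\min_{0\le l\le k}\eta(2^l\rho_k,N_k).
$$
For $\alpha\in\Pi$ let $R_k^\alpha=2^{\alpha(k)}\rho_k$. Then $\rho_k\le R_k^\alpha\le\rho_{k+1}$ and $(R_k^\alpha)^2\le N_k$. Define
$$
X_\alpha=\Bigl(\bigoplus_{k\ge1}L(R_k^\alpha,N_k)\Bigr)_{c_0}.
$$
By Lemma~\ref{blocks}, $X_\alpha^*\approx\ell_1$.

Fix $\alpha$, $\beta$ and $k$. Let $Z$ be the space obtained from $X_\beta$ by giving the first $k$ summands their sup norms. Since $R_l^\beta\le R_k^\beta$ for $l\le k$, \eqref{compare} gives $\gamma(X_\beta,Z)\le2R_k^\beta$. The first $k$ summands of $Z$ are $C$-spaces, and the others are $(4/\rho_{k+1})$-algebras by Lemma~\ref{blocks}. So $Z$ is a $(4/\rho_{k+1})$-algebra.

The same holds for $Z_\V$. Indeed, suppose $Z\subset\ell_\infty(\Gamma)$ and $\V$ lives on $I$. As in the preceding proof, $\ell_\infty(\Gamma)_\V$ embeds multiplicatively and isometrically into $\ell_\infty(\Gamma^I)$, and squares can be approximated coordinatewise. Proposition~\ref{stable} therefore applies to $Z_\V$. As $L(R_k^\alpha,N_k)$ is $1$-complemented in $X_\alpha$, we obtain
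$$
\frac{R_k^\alpha}5\le\gamma\bigl(L(R_k^\alpha,N_k)_\U,Z_\V\bigr)\le\gamma\bigl((X_\alpha)_\U,(X_\beta)_\V\bigr)\cdot2R_k^\beta .
$$
This proves \eqref{main}.

If $X_\alpha\usim X_\beta$, then \eqref{main}, used in both directions, shows that $\alpha-\beta$ is bounded. Conversely, if $\alpha-\beta$ is bounded, the formal identity $X_\alpha\to X_\beta$ is an isomorphism by \eqref{compare}.

Finally, suppose that an ultrapower of $X_\alpha$ is isomorphic to a complemented subspace of an $M$-space. By Theorem~\ref{A}, $(X_\alpha)_\U\sim C(K)$ for some $\U$ and $K$. But Proposition~\ref{key} gives $\gamma((X_\alpha)_\U,C(K))\ge\rho_k/2$ for all $k$, and $\rho_k\to\infty$.
\end{proof}

\begin{cor}\label{count}
There are exactly $\mathfrak c$ ultratypes of $\mathscr L_\infty$-spaces. In fact, there are $\mathfrak c$ isometric preduals of $\ell_1$ such that no ultrapower of one of them is isomorphic to a complemented subspace of an ultrapower of another.
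\end{cor}

\begin{proof}
Let $\mathscr A$ be an almost disjoint family of $\mathfrak c$ infinite subsets of $\N$. For $A\in\mathscr A$ put $\alpha_A(k)=k\,1_A(k)$. If $A\ne B$, then $\sup_k(\alpha_A(k)-\alpha_B(k))=\infty$, so \eqref{main} gives the second assertion. There are at most $\mathfrak c$ ultratypes, by (U2), since there are only $\mathfrak c$ separable Banach spaces up to isometry.
\end{proof}

\section{Beyond Lindenstrauss spaces}\label{beyond}

Cabello S\'anchez, Castillo, Kalton and Yost \cite{CCKY} constructed twisted sums of $C$-spaces and $c_0$ that are not isomorphic to quotients of Lindenstrauss spaces. The space below is a variant of their construction on countable compacta. The new point is that the obstruction persists in every ultrapower.

Let $W_N$ be the subspace of $C(T(N))$, with the sup norm, defined by the equations
$$
g(t\cc(2j-1))+g(t\cc 2j)=2g(t)\qquad(t\text{ even},\ j\in\N),
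$$
and let $W=(\bigoplus_NW_N)_{c_0}$. For $g\in W_N$ put
$$
q_Ng=\bigl(g(t\cc2j)-g(t)\bigr)_{t\text{ even},\,j\in\N}.
$$

\begin{lema}\label{lift}
The map $q_N$ is an operator of norm at most one from $W_N$ to $c_0$, and every finitely supported vector has a preimage of the same norm. Consequently, there is an exact sequence
\begin{equation}\label{seq}
0\longrightarrow A\longrightarrow W\longrightarrow c_0\longrightarrow0
\end{equation}
in which $A$ is a $c_0$-sum of $C$-spaces, and $W^*\sim\ell_1$.
\end{lema}

\begin{proof}
The formula for $q_N$ defines a bounded map on all of $C(T)$. It sends simple functions to finitely supported vectors, so it takes values in $c_0$. On $W_N$ its entries equal $\frac12(g(t\cc2j)-g(t\cc(2j-1)))$, which gives the norm estimate.

Let $z$ be finitely supported. Choose a finite subtree $F$ that contains $t\cc2j$ whenever $z(t,j)\ne0$, and that contains both or neither of the nodes in each pair $\{t\cc(2j-1),t\cc2j\}$ with $t$ even. Define $g\in E_F$ to be zero at the even nodes of $F$, and by
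$$
g(t\cc2j)=z(t,j)=-g(t\cc(2j-1))
$$
at its odd nodes. On a pair outside $F$, both values of $g$ equal $g(t)$. Hence $g\in W_N$, $q_Ng=z$ and $\|g\|=\|z\|$.

It follows that the direct sum of the maps $q_N$ sends $W$ onto $c_0$. Its kernel $A$ is the $c_0$-sum of the spaces
$$
\ker q_N=\{g\in C(T(N)):\ g(s)=g(s^-)\text{ for all odd }s\}.
$$
These are closed unital subalgebras, hence $C$-spaces on countable compacta. Thus $A^*\approx\ell_1$. The dual of \eqref{seq} splits by the lifting property of $\ell_1$, and so $W^*\sim\ell_1$.
\end{proof}

\begin{lema}\label{L1}
Let $a,c_1,c_2,\ldots\in L_1(\mu)$, and suppose that $\|\sum_{j\le r}\pm c_j\|\ge r$ for all $r$ and all choices of signs. Then $\max(\|a+c_j\|,\|a-c_j\|)>\|a\|+\frac12$ for some $j$.
\end{lema}

\begin{proof}
Write $c_j=c_j'+c_j''$, with $|c_j'|\le|a|$ and $|c_j''|=(|c_j|-|a|)^+$. Averaging over signs gives
$$
r\le\Bigl\|\Bigl(\sum_{j\le r}|c_j'|^2\Bigr)^{1/2}\Bigr\|+\sum_{j\le r}\|c_j''\|\le\sqrt r\,\|a\|+\sum_{j\le r}\|c_j''\| .
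$$
Taking $r>4\|a\|^2$, we find $j$ with $\|c_j''\|>\frac12$. It remains to note that
\[
\tfrac12\bigl(\|a+c_j\|+\|a-c_j\|\bigr)=\bigl\|\max(|a|,|c_j|)\bigr\|=\|a\|+\|c_j''\| .\qedhere
\]
\end{proof}

\begin{teor}\label{C}
The space $W$ is a separable $\mathscr L_\infty$-space, and no ultrapower of $W$ is isomorphic to a quotient of a Lindenstrauss space.
\end{teor}

\begin{proof}
The first assertion follows from $W^*\sim\ell_1$. Suppose that some operator maps a Lindenstrauss space $Z$ onto $W_\U$. Rescale it, and compose it with the natural projection onto $(W_N)_\U$. We get operators $Q=Q_N:Z\to(W_N)_\U$ such that
$$
\|b\|\le\|Q^*b\|\le\lambda\|b\|\qquad\text{for all }b\in((W_N)_\U)^*,
$$
where $\lambda$ does not depend on $N$.

Fix $N$ and an even $\U$-node $\bt$, and put $b_j=\delta_{\bt\cc2j}-\delta_\bt$. Then
$$
\delta_\bt+b_j=\delta_{\bt\cc2j}\qquad\text{and}\qquad\delta_\bt-b_j=\delta_{\bt\cc(2j-1)} .
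$$
Let $\sigma_1,\dots,\sigma_r$ be signs. For each $i$, Lemma~\ref{lift} provides $g_i\in W_N$ of norm one with $(q_Ng_i)(t_i,j)=\sigma_j$ for $j\le r$. Evaluation at $[(g_i)]$ shows that $\|\sum_{j\le r}\sigma_jb_j\|\ge r$.

Apply Lemma~\ref{L1} in $Z^*$, with $a=Q^*\delta_\bt$ and $c_j=Q^*b_j$. We obtain an immediate successor $\bs$ of $\bt$ such that
$$
\|Q^*\delta_\bs\|>\|Q^*\delta_\bt\|+\tfrac12 .
$$
The function $b\mapsto\|Q^*b\|$ is weak* lower semicontinuous. So, if $\bs$ is nonterminal, Lemma~\ref{transfer} gives an even $\U$-node $\bt'=\bs\cc\bn$ with $\|Q^*\delta_{\bt'}\|>\|Q^*\delta_\bt\|+\frac12$. Starting at the root, we can do this $N$ times. Hence $\lambda\ge N/2$ for all $N$, a contradiction.
\end{proof}

\section{Further remarks and open problems}\label{open}

\subsection{Exact sequences}
No ultrapower of \eqref{seq} splits. Otherwise $W_\U$ would be isomorphic to the Lindenstrauss space $A_\U\oplus_\infty(c_0)_\U$. This contradicts the second part of \cite[Proposition~5.1]{ACCGM}, which asserts under {\sf CH} that such a sequence has a split ultrapower. The proof given there relies on a splitting assertion for sequences with quotient $\ell_\infty/c_0$; compare the corrigendum to \cite{sepinj}. The results (U1) and (U3) that we took from \cite{ACCGM} do not depend on that assertion.

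\subsection{Complexity of the classification}
Rosendal \cite{ros} proved that the relation $\sup_k|\alpha(k)-\beta(k)|<\infty$ on $\Pi$ is a complete $K_\sigma$ equivalence relation. Ferenczi and Galego \cite{FG} reduced it to isomorphism of Banach spaces, using sums of well separated blocks, and our parametrization follows theirs. The spaces $X_\alpha$ are completions of one vector space of countable dimension, and the norm of each vector depends continuously on $\alpha$. Theorem~\ref{B} therefore shows that every $K_\sigma$ equivalence relation is Borel reducible to $\usim$ on the isometric preduals of $\ell_1$.

\subsection{Separable complemented subspaces of ultraproducts}
The theorem of \cite{ACCGM} on copies of $c_0$ is a case of the following elementary characterization. A parallel statement for vector-valued Banach limits appears in \cite[Theorem~4.2.5]{GP}.

\begin{prop}
Let $X$ be separable with the bounded approximation property. Then $X$ is isomorphic to a complemented subspace of some ultraproduct over a countably incomplete ultrafilter if and only if $X$ is complemented in $X^{**}$.
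\end{prop}

\begin{proof}
If $X$ is complemented in $X^{**}$, compose the weak* limit map $X_\U\to X^{**}$ with a projection onto $X$.

For the converse, it suffices to extend every operator $\tau:X\to[E_i]_\U$ to $X^{**}$. Take a bounded sequence of finite rank operators $S_k$ converging pointwise to $\mathrm{id}_X$, and put $F_k=S_1X+\dots+S_kX$. On $\bigcup_kF_k$ choose a linear lifting $x\mapsto(\tau_ix)$ of $\tau$. Let $I_k\in\U$ decrease to the empty set. The sets
$$
J_k=\{i\in I_k:\ \|\tau_i|_{F_k}\|\le\|\tau\|+1\}
$$
belong to $\U$ and also decrease to the empty set. For $i\in J_1$ put $k(i)=\max\{k:i\in J_k\}$, so that $k(i)\to\infty$ along $\U$. Then $x^{**}\mapsto[(\tau_iS_{k(i)}^{**}x^{**})]$ is a bounded operator on $X^{**}$. It extends $\tau$, because for $x\in F_k$ and $i\in J_k$ we have $\|\tau_i(S_{k(i)}x-x)\|\le(\|\tau\|+1)\|S_{k(i)}x-x\|$.
\end{proof}

\subsection{Two problems}
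Theorem~\ref{A} bypasses the following question from \cite[Problem~2]{ACCGM}, but does not answer it.

\begin{problem}
Is $X\usim X\oplus X$ for every infinite dimensional $\mathscr L_\infty$-space $X$?
\end{problem}

A nonseparable space can have the ultratype of $c_0$ without being complemented in any $C$-space \cite[Example~4.5(a)]{ACCGM}. The separable example proposed there under {\sf CH} depends on the splitting assertion discussed above.

\begin{problem}
If $X$ is separable and $X\usim c_0$, must $X$ be isomorphic to a complemented subspace of $C[0,1]$?
\end{problem}

\end{document}
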